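\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,fullpage}
\numberwithin{equation}{section}
\newcommand{\FF}{\mathbb F}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\CC}{\mathbb C}
\newcommand{\TT}{\mathbb T}
\newcommand{\Zhat}{\widehat\ZZ}
\newcommand{\M}{\mathsf M}
\newcommand{\calC}{\mathcal C}
\newcommand{\calP}{\mathcal P}
\newcommand{\calQ}{\mathcal Q}
\newcommand{\calS}{\mathcal S}
\newcommand{\g}{\mathfrak g}
\newcommand{\p}{\mathfrak p}
\newcommand{\n}{\mathfrak n}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Hom}{Hom}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

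\begin{document}
\title{An almost quadratic bound for Serre's open image theorem over number fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fix a number field $K$. For a non-CM elliptic curve $E/K$ whose $j$-invariant has logarithmic height $h$, we show that the image of the adelic Galois representation of $E$ has index at most $h^{2+o(1)}$ in $\GL_2(\Zhat)$. All constants are effective. This extends to every number field a bound that Bisatt, Furio and Lombardo recently proved over $\QQ$. The proof compares the index of the Galois image with the index of an order in $M_2(\ZZ)$, and bounds the latter with a single application of the period theorem.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Main theorem}
Let $K$ be a number field with absolute Galois group $\Gal_K$, and let $E/K$ be an elliptic curve without complex multiplication over $\overline K$. The Galois action on the torsion of $E$ gives a representation
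\[
\rho_E\colon \Gal_K\to \GL_2(\Zhat),
\]
whose image has finite index by a theorem of Serre \cite{Ser72}. Write $\rho_{E,\ell}$ and $\rho_{E,\ell^\infty}$ for the mod $\ell$ and $\ell$-adic representations, and put $G_\ell=\rho_{E,\ell^\infty}(\Gal_K)$.

For $K=\QQ$, Zywina \cite[Theorem~1.1(i)]{Zyw} bounded the index by $C\max\{1,h(j_E)\}^\gamma$, with $\gamma$ unspecified and $C$ ineffective. Here $h(j_E)$ is the absolute logarithmic height of the $j$-invariant. He expected a bound of this form over every number field. We show that any $\gamma>2$ works over every number field, with an effective constant.

\begin{thm}\label{T:main}
For each number field $K$ there is an effectively computable constant $C$ with the following property. Let $E/K$ be a non-CM elliptic curve, let $h=\max\{3,h(j_E)\}$, and let $r$ be the number of primes $\ell$ for which $\rho_{E,\ell}$ is not surjective. Then
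\[
\big[\GL_2(\Zhat):\rho_E(\Gal_K)\big]\leq C^{r+1}h^2
\qquad\text{and}\qquad r\leq C\,\frac{\log h}{\log\log h}.
\]
In particular, $[\GL_2(\Zhat):\rho_E(\Gal_K)]\ll_{K,\varepsilon}h^{2+\varepsilon}$ for every $\varepsilon>0$, with an effective implied constant.
\end{thm}

\subsection{Background and overview}
Masser and W\"ustholz \cite{MW} bounded the largest non-surjective prime by a power of the height. Lombardo \cite{Lom} gave the first effective polynomial bound for the adelic index over arbitrary number fields, with exponent $12395$. His local estimates have since been refined in \cite{GL2}.

Over $\QQ$, Furio \cite{Fur} reached the exponent $3+o(1)$. Bisatt, Furio and Lombardo \cite[Theorem~1.2]{BFL} lowered it to $2+o(1)$, which they describe as essentially optimal for the available methods. These two papers rest on the determination of the rational points of many modular curves, and the second also uses explicit $\ell$-adic Hodge theory over $\QQ_\ell$. As far as we know, the exponent $2+o(1)$ is new for every $K\neq\QQ$.

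Our proof has two parts. The first bounds the index of a ring containing the Galois image.

\begin{prop}\label{P:period}
Let $E$ be a non-CM elliptic curve over a number field $k$, and put $h=\max\{3,h(j_E)\}$. For each $\ell$ in a finite set of primes, let $R_\ell\subseteq M_2(\ZZ_\ell)$ be a $\ZZ_\ell$-subalgebra containing $\rho_{E,\ell^\infty}(\Gal_k)$. Then
\[
\prod_\ell\,[M_2(\ZZ_\ell):R_\ell]\leq c\,[k:\QQ]^2\big(h+\log[k:\QQ]\big)^2
\]
for an effective absolute constant $c$.
\end{prop}

The second part, which takes up most of the paper, says that almost nothing is lost in passing from rings to groups.

\begin{prop}\label{P:compare}
There is an effective constant $C=C(K)$ with the following property. For $E$ and $r$ as in Theorem~\ref{T:main}, there is a set $\Sigma$ of at most $r+C$ primes and, for each $\ell\in\Sigma$, a subalgebra $R_\ell\subseteq M_2(\ZZ_\ell)$ containing an open subgroup $G_\ell^0\subseteq G_\ell$ of index at most $C$, such that
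\[
\big[\GL_2(\Zhat):\rho_E(\Gal_K)\big]\leq C^{r+1}\prod_{\ell\in\Sigma}[M_2(\ZZ_\ell):R_\ell].
\]
Moreover, every non-surjective prime $\ell>C$ belongs to $\Sigma$ and has $R_\ell\neq M_2(\ZZ_\ell)$.
\end{prop}

Three things could make the group smaller than the ring predicts, each by a factor of $\ell$.
\begin{itemize}
\item In the non-split Cartan case, $G_\ell$ might miss the trace zero Cartan direction modulo $\ell^2$. This is the possibility left open in \cite{Fur} and excluded over $\QQ$ in \cite{BFL}. We exclude it over $K$ by a short argument with ramification groups (Lemma~\ref{L:break}).
\item The curve might have an $\ell$-isogeny of the second type in Momose's classification \cite{Mom95}. For large $\ell$ this does not happen over $\QQ$. The group $G_\ell$ can then be close to the normalizer of a \emph{ramified} torus, and might lack homotheties. We find them using Fontaine's ramification bound (Lemma~\ref{L:fontaine}).
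\item For such an $\ell$, the field $K(E[\ell^\infty])$ might share a dihedral extension of degree $2\ell$ with other division fields. We show that this would give an elliptic curve forbidden by a formal immersion argument (\S\ref{S:split}).
\end{itemize}

The large primes are treated in \S\ref{S:large}. There we follow \cite{Zyw,Fur} in decomposing Lie algebras under a Cartan subgroup, and \cite{Fur} in using inertia to separate division fields. The small primes are treated in \S\ref{S:small} without Faltings' theorem, which is why the constants are effective.

\begin{remark}
For $K=\QQ$ we obtain a new proof of the exponent of \cite{BFL}, but not a smaller exponent. The index is expected to be bounded independently of $E$, and we do not prove this. Turcas \cite{Tur} deduces such a bound from the Bombieri--Lang conjecture. He also reports \cite[\S1.4]{Tur} that Alp\"oge has announced an unconditional solution of Serre's uniformity question, in a form that omits the proofs. We use neither result.
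\end{remark}

\subsection*{Notation}
Put $d=[K:\QQ]$, and let $h_K$ be the narrow class number of $K$. The word \emph{bounded} and the symbol $\ll$ refer to effective constants depending only on $K$. We fix a bounded number $\ell_0$, enlarged finitely many times below, and call a prime \emph{large} if it exceeds $\ell_0$. Large primes are greater than $288$, unramified in $K$, and prime to $h_K$.

When $\ell$ is fixed, we write $\rho=\rho_{E,\ell^\infty}$ and $\M=M_2(\ZZ_\ell)$. We let $\chi$ be the $\ell$-adic cyclotomic character and $\omega$ its reduction modulo $\ell$. For $x\in\M$ we put $\bar x=\tr(x)-x$.

\section{Inertia groups}\label{S:inertia}

Let $\ell$ be large and let $\lambda$ be a prime of $\overline K$ above $\ell$. Denote its inertia group in $\Gal_K$ by $I_\lambda$ and its wild inertia group by $W_\lambda$. Then $\chi(I_\lambda)=\ZZ_\ell^\times$ and $\chi(W_\lambda)=1+\ell\ZZ_\ell$.

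The curve $E$ becomes semistable over a totally ramified extension $F/K_\lambda$ of minimal degree $e\in\{1,2,3,4,6\}$. Let $I'_\lambda$ be the inertia group of $F$. It contains $W_\lambda$ and all twelfth powers in $I_\lambda$. For $\ell'\neq\ell$ it acts unipotently on $T_{\ell'}E$, and trivially if the reduction over $F$ is good.

By \cite[\S\S1.9--1.12]{Ser72}, the prime $\lambda$ has one of the following types. Valuations are normalized on $F$.
\begin{itemize}
\item[(A)] The reduction is ordinary or multiplicative. Each $\sigma\in I'_\lambda$ acts on $T_\ell E$ with eigenvalues $\chi(\sigma)$ and $1$.
\item[(B)] The reduction is supersingular, and all non-zero $\ell$-torsion points of the formal group have valuation $e/(\ell^2-1)$. Then $\rho_{E,\ell}(I'_\lambda)$ is the subgroup of index $e$ in a non-split Cartan subgroup.
\item[(C)] The reduction is supersingular, and these points have valuations $(e-b)/(\ell-1)$ and $b/(\ell^2-\ell)$ for an integer $0<b<e$. Then $W_\lambda$ acts non-trivially on $E[\ell]$. The group $I'_\lambda$ acts on the semisimplification by $\theta^{e-b}\oplus\theta^b$, where $\theta$ is the fundamental character of level one of $F$.
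\end{itemize}

Suppose that $E[\ell]$ is reducible, with character $\chi_1$ on a stable line and $\chi_2$ on the quotient. Then type (B) does not occur. Since $\theta(\sigma^e)=\omega(\sigma)$ for $\sigma\in I_\lambda$, there is an integer $0\leq a_\lambda\leq12$ such that
\begin{equation}\label{E:signature}
\chi_1^{12}=\omega^{a_\lambda}\quad\text{and}\quad\chi_2^{12}=\omega^{12-a_\lambda}\quad\text{on }I_\lambda.
\end{equation}
In type (A) we have $a_\lambda\in\{0,12\}$. The next lemma is a standard argument, cf.~\cite{Mom95}.

\begin{lemma}\label{L:signature}
If $\ell$ is large and $a_\lambda=a$ for all $\lambda\mid\ell$, then $a=6$ and the order of $\chi_1/\chi_2$ divides $12h_K$.
\end{lemma}
\begin{proof}
Away from $\ell$, the eigenvalues of inertia are twelfth roots of unity. So $\chi_1^{12}\omega^{-a}$ is unramified at every finite prime, and $\chi_1^{12h_K}=\omega^{ah_K}$.

If $a\in\{0,12\}$, then $E$ or an isogenous curve has a point of order $\ell$ over an extension of $K$ of degree at most $12h_K$. Merel's theorem \cite{Mer} then bounds $\ell$.

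Suppose that $0<a<12$. Take a prime of $K$ above $2$, of norm $Q$, and evaluate at a Frobenius element. If the reduction there is potentially multiplicative, then $\ell$ divides $Q^{ah_K}-1$ or $Q^{ah_K}-Q^{12h_K}$, so $\ell$ is bounded. Otherwise $\ell$ divides the norm of $\beta^{12h_K}-Q^{ah_K}$, where $\beta$ is an algebraic integer of degree at most $2$ whose conjugates have absolute value $Q^{1/2}$ \cite[Theorem~3]{ST}. This bounds $\ell$ unless $a=6$. When $a=6$, we get $(\chi_1/\chi_2)^{12h_K}=\chi_1^{24h_K}\omega^{-12h_K}=1$.
\end{proof}

\begin{lemma}\label{L:break}
Let $\lambda$ have type \textup{(B)}, and let $t\in\rho(I'_\lambda)$ reduce to a generator of $\rho_{E,\ell}(I'_\lambda)$. Then $\rho(W_\lambda)$ contains $1+\ell\ZZ_\ell[t]$ modulo $\ell^2$.
\end{lemma}
\begin{proof}
Put $F_1=F(E[\ell])$ and $F_2=F(E[\ell^2])$, so that $F_2/F_1$ is abelian. Identify torsion points with their parameters in the formal group. The ramification index of $F_1/F$ is $(\ell^2-1)/e$, so every point of order $\ell$ is a uniformizer of $F_1$.

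Let $y$ have order $\ell^2$ and put $x=[\ell]y$. The Weierstrass polynomial of $[\ell](Y)-x$ is Eisenstein of degree $\ell^2$ over $F_1$, and its roots are the translates of $y$ by $E[\ell]$. Thus $F_1(y)/F_1$ is a totally ramified Galois extension of degree $\ell^2$ with uniformizer $y$. For each $\sigma\neq1$ in its Galois group, $\sigma y-y$ has the same valuation as $x$, namely $\ell^2$ in $F_1(y)$. So this extension has the single ramification break $m=\ell^2-1$, in both the lower and the upper numbering.

Let $U^i$ be the higher unit groups of $F_1$. The reciprocity map carries $U^i$ onto the $i$-th upper ramification group \cite[XV, \S2]{SerLF}. As $F_2$ is the compositum of the fields $F_1(y)$, the group $U^{m+1}$ has trivial image in $\Gal(F_2/F_1)$, while the image $X$ of $U^m$ has order at least $\ell^2$.

The inertia group of $F_1/F$ has order dividing $m$, so it acts trivially on $U^m/U^{m+1}$. The reciprocity map is Galois equivariant, so $t$ centralizes $X$. The centralizer of $t$ in $(1+\ell\M)/(1+\ell^2\M)$ is the image of $1+\ell\ZZ_\ell[t]$. It has order $\ell^2$ and therefore equals $X$.
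\end{proof}

The next lemma will supply homotheties. For earlier local constructions of homotheties, see \cite{Win}.

\begin{lemma}\label{L:fontaine}
Suppose that $E$ has potentially good reduction at $\lambda$. Let $R\subseteq\M$ be a subalgebra containing a subgroup of index at most $2$ in $G_\ell$. Then there is a $\sigma\in W_\lambda$ with $\rho(\sigma)\in1+\ell R$ and $\chi(\sigma)\not\equiv1\pmod{\ell^2}$.
\end{lemma}
\begin{proof}
Choose $F'/F$ of degree at most $2$ with $\rho(\Gal_{F'})\subseteq R$, and let $e'\leq12$ be its absolute ramification index. Under left multiplication, $R/\ell R$ is a subquotient of the $\Gal_{F'}$-module $E[\ell^n]^2$ for some $n$. It is therefore the generic fibre of a finite flat group scheme killed by $\ell$ over the integers of $F'$.

By Fontaine \cite[Th\'eor\`eme~A]{Fon}, the ramification group $\Gal_{F'}^v$ acts trivially on such a module when $v>e'\ell/(\ell-1)-1$. Here we use the upper numbering of \cite{SerLF}. Since $e'<\ell-1$, we may take $v=e'$, and so $\rho(\Gal_{F'}^{e'})\subseteq1+\ell R$. As $F'/\QQ_\ell$ is tame, we have $\Gal_{F'}^{e'}=\Gal_{\QQ_\ell}^1$, and $\chi$ maps this group onto $1+\ell\ZZ_\ell$.
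\end{proof}

\section{Split Cartan images and multiplicative reduction}\label{S:split}

We adapt the formal immersion method of Mazur, Kamienny and Merel, which Momose \cite{Mom84} applied to split Cartan curves over $\QQ$. We work in residue characteristic equal to the level.

\begin{lemma}\label{L:split}
Let $\ell>65(2d)^6$ be unramified in $K$. If $\rho_{E,\ell}(\Gal_K)$ lies in the normalizer of a split Cartan subgroup, then $E$ has potentially good reduction at some prime above $\ell$.
\end{lemma}
\begin{proof}
Let $\TT$ be the Hecke algebra of $J_0(\ell)$, and let $\mathcal I\subseteq\TT$ be the annihilator of the winding element. We use two known results.
\begin{itemize}
\item The quotient $J_0(\ell)/\mathcal IJ_0(\ell)$ has finitely many rational points. This follows from the theorem of Kolyvagin and Logachev; see \cite{Mer}.
\item The symbols $T_n\{0,\infty\}$, for $1\leq n\leq2d$, are linearly independent in $H_1(X_0(\ell),\mathrm{cusps};\ZZ)\otimes k$ for every field $k$ \cite{Par}.
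\end{itemize}

We first check that $T_1,\dots,T_d$ are linearly independent in $\TT/(\mathcal I,\ell)$. The class $(T_2-3)\{0,\infty\}$ is integral and is killed by $\mathcal I$. Applying to it a relation with last non-zero term $c_nT_n$ would give a relation among the symbols above with last term $c_nT_{2n}\{0,\infty\}$, which is impossible.

The cusp forms of weight $2$ over $\ZZ_\ell$ killed by $\mathcal I$ form the module $\Hom(\TT/\mathcal I,\ZZ_\ell)$, and $\TT/\mathcal I$ is torsion-free. So for each $1\leq i\leq d$ there is such a form
\[
f_i=\sum_{n\geq1}a_{i,n}q^n=q^i+O(q^{d+1}),\qquad a_{i,n}\in\ZZ_\ell.
\]
It is a combination of newforms with non-zero central value, so the Atkin--Lehner involution $w$ sends it to $-f_i$.

Now suppose that $E$ has potentially multiplicative reduction at every prime above $\ell$. Let $\{C_1,C_2\}$ be the Galois-stable pair of lines in $E[\ell]$. Under each of the $d$ embeddings $\iota\colon K\to\overline\QQ_\ell$, the curve $E$ becomes a quadratic twist of a Tate curve with parameter $q_\iota$. The lines $C_1$ and $C_2$ are the eigenlines of any inertia element on which $\omega$ has order $\ell-1$. Hence one of them is $\mu_\ell$, and the other is generated by some $t_\iota$ with $t_\iota^\ell=q_\iota$. The local Galois group preserves $\mu_\ell$, so it preserves the other line and fixes $t_\iota$. Therefore $s:=\max_\iota|t_\iota|$ satisfies $0<s\leq1/\ell$.

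The divisor $\sum_\iota\big((E,C_1)^\iota+(E,C_2)^\iota-(0)-(\infty)\big)$ on $X_0(\ell)$ is defined over $\QQ$. Its image in the winding quotient is thus torsion, and has $\ell$-adic logarithm zero. The points $(E^\iota,\mu_\ell)$ and $w(E^\iota,\langle t_\iota\rangle)$ lie in the residue disc of $\infty$, with $q$-coordinates $t_\iota^\ell$ and $t_\iota$. This disc maps into the formal group of the N\'eron model, so the logarithm on it is computed by integrating $q$-expansions. With $p_n=\sum_\iota t_\iota^n$, we obtain
\[
\sum_{n\geq1}\frac{a_{i,n}}{n}\,(p_{\ell n}-p_n)=0\qquad(1\leq i\leq d).
\]
We have $s^n/|n|\leq s^{d+1}$ for all $n>d$. It follows that $|p_i|\leq s^{d+1}<s^i$ for $1\leq i\leq d$. By Newton's identities, the $i$-th elementary symmetric function of the $t_\iota$ also has absolute value less than $s^i$. Then $|t_\iota|<s$ for every $\iota$, a contradiction.
\end{proof}

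\section{Group theory for the large primes}\label{S:large}

\subsection{Setup}
Let $\calP$ be the set of large primes for which $\rho_{E,\ell}$ is not surjective, and let $\calS$ be the set of remaining large primes.

Take $\ell\in\calP$. Since $\omega$ is surjective, $\rho_{E,\ell}(\Gal_K)$ either lies in a Borel subgroup or has order prime to $\ell$ \cite[\S2.4]{Ser72}. So $G_\ell$ has a normal Sylow pro-$\ell$ subgroup $P_\ell$, and $G_\ell=P_\ell\rtimes\Delta_\ell$ with $\Delta_\ell$ finite of order prime to $\ell$. Every subgroup of order prime to $\ell$ is conjugate into $\Delta_\ell$. In the Borel case, $\Delta_\ell$ is abelian. Let $A_\ell$ be the subgroup of $\Delta_\ell=G_\ell/P_\ell$ generated by the images of the groups $I'_\lambda$ with $\lambda\mid\ell$. The determinant shows that $|A_\ell|\gg\ell$.

Put $K_0=K(\mu_{p^\infty}:p\in\calS)$, and let $L/K$ be the extension cut out by
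\[
\Gal_K\to\Gal(K_0/K)\times\prod_{\ell\in\calP}\Delta_\ell.
\]
If $\lambda$ lies above $\ell\in\calP$, then $I'_\lambda$ has trivial image in every factor other than $\Delta_\ell$. Therefore
\begin{equation}\label{E:tame}
\Gal(L/K_0)\supseteq\prod_{\ell\in\calP}A_\ell.
\end{equation}
Define $P'_\ell=\rho_{E,\ell^\infty}(\Gal_L)\subseteq P_\ell$, a closed normal subgroup of $G_\ell$. For the same reason,
\begin{equation}\label{E:wild}
P'_\ell\ \text{ contains }\ \rho(I'_\lambda)\cap P_\ell\supseteq\rho(W_\lambda)\ \text{ and }\ [\rho(I'_\lambda),P_\ell].
\end{equation}

\begin{prop}\label{P:large}
For each $\ell\in\calP$ there is a subalgebra $R_\ell\subsetneq\M$, containing a subgroup $G_\ell^0$ of bounded index in $G_\ell$, such that
\[
[\GL_2(\ZZ_\ell):P'_\ell]\ll|A_\ell|\cdot[\M:R_\ell].
\]
\end{prop}

We drop the subscript $\ell$ where no confusion can arise. In a suitable basis, $P$ lies in $1+J$, where
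\[
J=\left\{\begin{pmatrix}\ell a&b\\ \ell c&\ell a'\end{pmatrix}:a,a',b,c\in\ZZ_\ell\right\}.
\]
The group $1+J$ is torsion-free of dimension $4<\ell$. By \cite{GSK}, the logarithm takes its closed subgroups to Lie sublattices of $J$, and takes normal subgroups of such a subgroup to ideals. Put $\p=\log P$ and $\p'=\log P'$. Both lattices are stable under conjugation by $G$, and hence under the idempotents of the group ring over $\ZZ_\ell$ of any subgroup of $\Delta$.

The logarithm respects the $J$-adic filtration and so preserves additive Haar measure. Thus $[\GL_2(\ZZ_\ell):P']\leq[\M:\p']$ and $[P:P']=[\p:\p']$. Note also that $\exp(x)\in\ZZ_\ell+\ZZ_\ell x$ for $x\in J$, and that $\tr(\p')=\ell\ZZ_\ell$ by \eqref{E:wild}.

\subsection{Proof of Proposition~\ref{P:large}}\mbox{}

\noindent\textbf{Case 1:} No prime above $\ell$ has type (C).

If some $\lambda$ has type (B), choose $t\in\rho(I'_\lambda)$ of order prime to $\ell$ as in Lemma~\ref{L:break}. Otherwise, fix a topological generator $x$ of $\ZZ_\ell^\times$. For each $\lambda$ choose $g_\lambda\in\rho(I'_\lambda)$ with eigenvalues $x^{12}$ and $1$, let $t_\lambda$ be its prime-to-$\ell$ part, and let $t$ be one of the $t_\lambda$. Working with one suitable $\lambda$ above each prime of $K$, we may assume that these elements of finite order lie in $\Delta$.

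Modulo $\ell$, they have projective order at least $(\ell-1)/12>5$. By \cite[\S2.6]{Ser72}, the group $\Delta$ is therefore abelian or reduces into the normalizer of a Cartan subgroup. So the centralizer $\Delta^0$ of $t$ in $\Delta$ has index at most $2$ and contains all the elements of finite order just chosen. It lies in the \'etale quadratic algebra $\calC=\ZZ_\ell[t]$. Elements of $\Delta-\Delta^0$ act on $\calC$ by its non-trivial automorphism.

We have $\M=\calC\oplus V$, where $V=\{y\in\M:yt=\bar ty\}$. Conjugation by $t$ is trivial on $\calC$. On $V$ it is left multiplication by $t/\bar t$, and this element generates $\calC$. Hence $\p$ and $\p'$ are the sums of their intersections with $\calC$ and $V$, and $\p\cap V$ is a $\calC$-module.

We claim that $|A|\gg\ell^2$ and $1+\ell\calC\subseteq P'$. If there is a prime of type (B), the first assertion is clear. Lemma~\ref{L:break} shows that $\p'\cap\calC$ surjects onto $\ell\calC/\ell^2\calC$, which gives the second.

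Otherwise $\calC$ is split. Each $g_\lambda$ commutes with $t_\lambda$ and so lies in $\calC$. In an eigenbasis it is $\diag(x^{12},1)$ or $\diag(1,x^{12})$. Both matrices occur among the conjugates of the $g_\lambda$. This is clear if $\Delta\neq\Delta^0$. If $\Delta=\Delta^0$, then $E[\ell]$ is reducible and it follows from Lemma~\ref{L:signature}. So $|A|\geq(\ell-1)^2/144$. The $(\ell-1)$-th powers of the two matrices lie in $P'$ by \eqref{E:wild}, and they topologically generate $1+\ell\calC$. This proves the claim.

By \eqref{E:wild}, the element $t$ acts trivially on $P/P'$. Its order is prime to $\ell$, so $P$ is generated by $P'$ and the centralizer of $t$ in $P$. That centralizer lies in $1+\ell\calC$. Thus $P=P'$ and $\p'=\ell\calC\oplus(\p\cap V)$.

Take $R=\calC\oplus(\p\cap V)$, which is a ring because $V\cdot V\subseteq\calC$. It contains $G^0=P\Delta^0$, and it is proper because $\p\subseteq J$. Since $[\M:\p']=\ell^2[\M:R]$, the proposition holds in this case.

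\medskip
A prime of type (C) forces the Borel case, so a non-abelian $\Delta_\ell$ occurs only in Case~1. The argument above and Lemma~\ref{L:split} therefore give the following fact.
\begin{itemize}
\item[$(*)$] If $\ell\in\calP$ and $\Delta_\ell$ is non-abelian, then there is a prime $\lambda\mid\ell$ of \emph{potentially good} reduction such that the conjugates of $I'_\lambda$ generate a subgroup $B_\ell\subseteq\Delta_\ell$ of index at most $288$.
\end{itemize}

From now on, suppose that some $\lambda\mid\ell$ has type (C). Choose the basis so that $\Delta$ is diagonal and $P\subseteq1+J$. The character $\psi=\chi_1/\chi_2$ is non-trivial, since $\chi_1\chi_2=\omega$ is surjective.

Let $E'$ be the quotient of $E$ by the stable line. It is potentially supersingular at $\lambda$ and $E'[\ell]$ is reducible, so $\lambda$ has type (C) for $E'$ as well. A group is not the union of two proper subgroups, so some element of $W_\lambda$ acts non-trivially on both $E[\ell]$ and $E'[\ell]$. For its matrix in $1+J$, this says that $b$ and $c$ are units. Taking the logarithm and removing the $\Delta$-invariant part, we find an element
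\[
\pi=\begin{pmatrix}0&b\\ \ell c&0\end{pmatrix}\in\p'\qquad\text{with }b,c\in\ZZ_\ell^\times.
\]
Put $s=\diag(1,-1)$.

\medskip
\noindent\textbf{Case 2:} The character $\psi$ has order greater than $2$.

The group $\Delta$ acts on the two off-diagonal entries by distinct characters. So $\p'$ contains each of the two off-diagonal parts of $\pi$, and also their bracket $\ell bc\,s$. Since $\tr(\p')=\ell\ZZ_\ell$, we get $\p'=J$, which has index $\ell^3$ in $\M$.

If the $a_\lambda$ are not all equal, then $|A|\gg\ell^2$ by \eqref{E:signature}. Take $G^0=G$, and let $R$ be the ring of matrices that are upper triangular modulo $\ell$. It has index $\ell$.

If the $a_\lambda$ are all equal, then $\psi$ has bounded order by Lemma~\ref{L:signature}. Take $G^0=\ker\psi$ and $R=\ZZ_\ell+J$, which has index $\ell^2$. This suffices since $|A|\gg\ell$.

\medskip
\noindent\textbf{Case 3:} The character $\psi$ has order $2$.

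The ring $O=\ZZ_\ell[\pi]$ is a discrete valuation ring with uniformizer $\pi$, and $\pi s=-s\pi$. The trace zero part of $J$ is $\ZZ_\ell\pi\oplus\pi Os$, and $[\pi,y]=2\pi y$ for $y\in Os$. Let $\g$ be the projection of $\p$ to the trace zero matrices. It is an open Lie sublattice containing $\pi$, so
\[
\g=\ZZ_\ell\pi\oplus\pi^jOs\qquad\text{for some }j\geq1.
\]
The lattice $R=\ZZ_\ell\oplus\g$ is a ring, because $2xy=[x,y]+\tr(xy)$ for $x,y\in\g$. It is proper, and it contains $G^0=\ker\psi$, which is generated by $P$ and scalars.

Since $\p'$ is an ideal of $\p$ containing $\pi$, it contains $\ZZ_\ell\pi\oplus\pi^{j+1}Os$, and hence $\ell\g$. By Lemma~\ref{L:fontaine}, it also contains $\ell(u+y)$ for some $u\in\ZZ_\ell^\times$ and $y\in\g$. So $\p'$ contains the scalar $\ell$, and
\[
\ell\ZZ_\ell\oplus\ZZ_\ell\pi\oplus\pi^{j+1}Os\ \subseteq\ \p'\ \subseteq\ \p=\ell\ZZ_\ell\oplus\g.
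\]
As $[\M:\p]=\ell[\M:R]$ and $|A|\gg\ell$, it remains to prove that $P'=P$.

Suppose not. Then $Q=P/P'$ has order $\ell$ and is generated by $\exp(\pi^js)$. The group $G/P'=Q\rtimes\Delta$ is a quotient of $\Gal(L/K)$, and $\Delta$ acts on $Q$ by $\psi^j$.

Assume first that $j$ is even. Then $Q$ is the Galois group of a cyclic extension of $K$, which is unramified above $\ell$ by \eqref{E:wild}. At any other prime, a subgroup of inertia of index dividing $24$ acts by matrices $\exp(x)$ with $x\in\g$ and $x^2=0$. Write such an $x\neq0$ as $a\pi+y$, with $a\in\ZZ_\ell$ and $y\in\pi^kO^\times s$ for some $k\geq j$. Then $a^2\pi^2+y^2=0$, and the scalar $y^2$ has $\ell$-adic valuation $k$. So $k$ is odd, which gives $k>j$ and $x\in\p'$. The extension is thus unramified everywhere, contradicting $\ell\nmid h_K$.

Assume now that $j$ is odd. Then $Q$ is the commutator subgroup of $G/P'$, so it is the image of the commutator subgroup $\Gamma$ of $\Gal(L/K)$. We have $\Gamma\subseteq\prod\Delta_{\ell'}$, where the product is over the $\ell'\in\calP$ with $\Delta_{\ell'}$ non-abelian. These primes are all different from $\ell$. Consider the normal subgroup $B=\prod B_{\ell'}$ of $\Gal(L/K)$ given by $(*)$. It is generated by inertia groups that act trivially on $T_\ell E$, so its image in $G/P'$ is trivial. Hence $Q$ is a quotient of $\Gamma B/B\subseteq\prod\Delta_{\ell'}/B_{\ell'}$. This group has order prime to $\ell$, since $\ell>288$, and we again have a contradiction. \qed

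\section{Group theory for the small primes}\label{S:small}

Let $\calQ$ be the set of primes $\ell\leq\ell_0$. For these primes we can afford to lose bounded powers of $\ell$.

\begin{prop}\label{P:small}
For each $\ell\in\calQ$ there are a subgroup $N_\ell\subseteq\GL_2(\ZZ_\ell)$ with $N_\ell\times\{1\}\subseteq\rho_E(\Gal_K)$, and a subalgebra $R_\ell\subseteq\M$ containing a subgroup $G^0_\ell$ of bounded index in $G_\ell$, such that
\[
[\GL_2(\ZZ_\ell):N_\ell]\ll[\M:R_\ell].
\]
\end{prop}

In this section $c$ denotes a bounded integer that may change from line to line. For $\ZZ_\ell$-submodules of a vector space, $X\preceq Y$ means $\ell^cX\subseteq Y$. Put $T=T_\ell E$.

The curve $E$ is semistable over $K_1=K(E[60\ell^2])$, which is Galois of bounded degree over $K$. For each prime $\lambda\mid\ell$ of $\overline K$, let $W^1_\lambda$ be the wild inertia group in $\Gal_{K_1}$. It acts trivially on $T_{\ell'}E$ for $\ell'\neq\ell$. The group $\rho(W_\lambda^1)\subseteq1+\ell^2\M$ is the image of the whole inertia group of $K_1$, since that image is pro-$\ell$.

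Let $N=N_\ell$ be the closed subgroup generated by all the $\rho(W^1_\lambda)$, and let $\n$ be the $\ZZ_\ell$-span of $\log N$. Then $N\times\{1\}\subseteq\rho_E(\Gal_K)$, and $\n$ is stable under conjugation by $G_\ell$. The determinant shows that $\ZZ_\ell\preceq\tr(\n)$.

\begin{lemma}\label{L:lie}
We have $\ell[\n,\n]\subseteq\n$ and $[\GL_2(\ZZ_\ell):N]\ll[\M:\n]$.
\end{lemma}
\begin{proof}
Take $g\in N$. The operator $u=\Ad(g)-1$ preserves $\n$, and $u^4\in\ell^2\ZZ_\ell[u]$ by Cayley--Hamilton. So $\ell\ad(\log g)=\ell\log(1+u)$ preserves $\n$, which gives the first assertion.

It follows that $\ell^3\n$ is a powerful Lie lattice. Then $\exp(\ell^3\n)$ is a uniform group, topologically generated by the elements $\exp(\ell^3x_i)$ for any basis $(x_i)$ of $\n$ \cite[Chapters 4 and 9]{DDMS}. Choosing the basis inside $\log N$ shows that $\exp(\ell^3\n)\subseteq N$.
\end{proof}

Suppose that $E/K_1$ is ordinary or multiplicative at $\lambda$. Call $g\in\rho(W^1_\lambda)$ \emph{distinguished} if $\det g$ topologically generates $\chi(W^1_\lambda)$. These elements generate $\rho(W^1_\lambda)$. Such a $g$ has eigenvalues $\det g$ and $1$, so $\log g=\log(\det g)\,e_g$ for an idempotent $e_g$ of rank one, and $\ZZ_\ell e_g\preceq\n$. At supersingular primes we use the following lemma instead.

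\begin{lemma}\label{L:orbit}
Suppose that $E/K_1$ is supersingular at some $\lambda\mid\ell$. Then $T\preceq\ZZ_\ell v+\n v$ for every primitive $v\in T$, and the image of $\n$ in $\M/\ell^n\M$ has $\gg\ell^{2n}$ elements for every $n\geq1$.
\end{lemma}
\begin{proof}
Let $\nu$ be the valuation at $\lambda$, normalized on $K_1$. For $x$ in the formal group, we have $\nu([\ell]x)\geq\min\{1+\nu(x),\ell^2\nu(x)\}$. If $\nu(x)<\ell^{-2}$, then $\nu([\ell]x)=\ell^2\nu(x)$. Otherwise $\nu([\ell]x)\geq\nu(x)+3/4$.

Non-zero torsion points have bounded valuation. So if $x$ has order $\ell^n$, all but a bounded number of the steps in $x,[\ell]x,\dots,[\ell^{n-1}]x$ multiply the valuation by $\ell^2$. Hence $\nu(x)\ll\ell^{-2n}$, and the orbit of $x$ under inertia has $\gg\ell^{2n}$ elements.

The first assertion follows since $Nv\subseteq\ZZ_\ell v+\n v$. The second follows since the logarithm on $1+\ell^2\M$ is injective modulo $\ell^n$.
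\end{proof}

\begin{proof}[Proof of Proposition~\ref{P:small}]\mbox{}

\noindent\textbf{Step 1:} There is an $\alpha\in\n$ for which $\delta(\alpha)=\tr(\alpha)^2-4\det(\alpha)$ has bounded valuation.

If some $\lambda\mid\ell$ is not supersingular, take $\alpha=\log g$ with $g$ distinguished. Otherwise, suppose that $\ell^k$ divides $\delta(x)$ for all $x\in\n$. Then $\ell^k$ divides $\det y$ and $\tr(yy')$ for all $y,y'$ in $\n^0=\{x-\bar x:x\in\n\}$. By Lemma~\ref{L:orbit}, the module $\n^0$ contains an element $\ell^ay_1$ with $a$ bounded and $y_1\in\M-\ell\M$.

If $k>2a$, then in a suitable basis $y_1\equiv\left(\begin{smallmatrix}0&1\\0&0\end{smallmatrix}\right)\pmod{\ell^{k-2a}}$. Pairing with $y_1$ shows that all lower left entries of $\n^0$ are divisible by $\ell^{k-2a}$. Lemma~\ref{L:orbit}, applied to the first basis vector, now bounds $k$.

\medskip
\noindent\textbf{Step 2:} Construction of $R$.

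Put $\calC=\QQ_\ell[\alpha]\cap\M$, $V=\{y\in\M:y\alpha=\bar\alpha y\}$ and $\vartheta=\alpha-\bar\alpha$. The operator $\ad\alpha$ kills $\calC$ and acts on $V$ as left multiplication by $\vartheta$. So the projection to $V\otimes\QQ_\ell$ is $(\ad\alpha)^2/\delta(\alpha)$. Put $\n_\calC=\n\cap\calC$ and $\n_V=\n\cap V$. Using Lemma~\ref{L:lie} and $\calC\preceq\ZZ_\ell[\vartheta]$, we get
\[
\M\preceq\calC\oplus V,\qquad\n\preceq\n_\calC\oplus\n_V,\qquad\calC\,\n_V\preceq\n_V.
\]
Let $G^0=G_\ell\cap(1+\ell^c\M)$, with $c$ large enough that each $\gamma\in G^0$ has the form $\gamma_0+\gamma_1$ with $\gamma_0\in\calC^\times$ and $\gamma_1\in V$. The $V$-component of $\gamma\alpha\gamma^{-1}\in\n$ is $-\vartheta\gamma_0\gamma_1/\det\gamma$. Hence the $\calC$-module $V_1$ generated by $\n_V$ and all the $\gamma_1$ satisfies $V_1\preceq\n_V$. The ring $R=\calC\oplus V_1$ contains $G^0$. By Lemma~\ref{L:lie}, it now suffices to prove that $\calC\preceq\n_\calC$.

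\medskip
\noindent\textbf{Step 3:} Proof that $\calC\preceq\n_\calC$.

Let $n$ be the largest integer with $V_1\cdot V_1\subseteq\ell^n\calC$, and put $m=\lfloor n/2\rfloor$. Choose $y,y'\in V_1$ with $yy'\notin\ell^{n+1}\calC$. For $\beta\in\calC$ we have $[\beta y,y']=\beta yy'-\overline{\beta yy'}$. Taking $\beta=1$ and $\beta=\vartheta$ gives $\ell^n\ZZ_\ell\vartheta\preceq\n_\calC$. Together with $\ZZ_\ell\preceq\tr(\n)$, this yields $\ell^n\calC\preceq\n_\calC$. So we are done whenever $m$ is bounded.

Suppose first that $\QQ_\ell[\alpha]$ is a field. By the choice of $\alpha$, every $\lambda$ is supersingular. The binary form $\det$ on $V$ is anisotropic, and its discriminant has bounded valuation. By Hensel's lemma, its values at primitive vectors have bounded valuation. Since $y^2=-\det y$ for $y\in V$, we get $V_1\preceq\ell^mV$. By Lemma~\ref{L:orbit}, the image of $\n_\calC$ in $\calC/\ell^m\calC$ then has bounded index. So either $m$ is bounded, or $\calC\preceq\n_\calC$ by Nakayama's lemma.

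Suppose now that $\QQ_\ell[\alpha]$ is split. Write matrices with respect to primitive eigenvectors $v_1,v_2$ of $\alpha$, which span a sublattice of bounded index in $T$. The product of an upper right entry of $V_1$ and a lower left entry of $V_1$ is divisible by $\ell^{n-c}$. After exchanging $v_1$ and $v_2$ if necessary, all lower left entries of $\n$ are therefore divisible by $\ell^{m-c}$. If some $\lambda$ is supersingular, Lemma~\ref{L:orbit} bounds $m$.

So assume that no $\lambda$ is supersingular. Each idempotent $e_g$ has diagonal congruent to $(1,0)$ or $(0,1)$ modulo $\ell^{m-c}$. If both occur and $m>c$, then $\calC\preceq\n_\calC$. If only one occurs, then either the images of all the $e_g$, or the kernels of all the $e_g$, are congruent to $\ZZ_\ell v_1$ modulo $\ell^{m'}$, where $m'=m-c$. The group $G_\ell$ permutes the $e_g$ by conjugation, so it preserves the subgroup $Z\subseteq E[\ell^{m'}]$ generated by $v_1$. Let $\eta$ be the character of $\Gal_K$ on $E[\ell^{m'}]/Z$ in the first case, and on $Z$ in the second.

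The character $\eta$ is trivial on every $W^1_\lambda$. Away from $\ell$, the inertia groups of $K_1$ act unipotently, so $(\eta-1)^2=0$ on them. Thus $\eta$ modulo $\ell^{\lfloor m'/2\rfloor}$ is trivial on every inertia group of $K_1$, and its order divides $[K_1:K]h_K$. Hence $E$ or an isogenous curve has a point of order $\ell^{\lfloor m'/2\rfloor}$ over a field of bounded degree. The effective torsion bounds of Merel and Parent \cite{Mer,Par} show that $m$ is bounded.
\end{proof}

\section{The period theorem}\label{S:period}

We use the following consequence of the period theorem of Gaudron and R\'emond \cite[Th\'eor\`eme~1.2]{GR}. Here $h_F$ is the stable Faltings height.

\begin{thm}\label{T:GR}
Let $(A,\mathcal L)$ be a polarized abelian surface over a number field $k\subseteq\CC$. Let $\xi$ be a period of $A(\CC)$ that is not tangent to any proper abelian subvariety. Then
\[
\frac{(\deg_{\mathcal L}A)^{1/2}}{\|\xi\|_{\mathcal L}^2}\leq c\,[k:\QQ]\max\{1,h_F(A),\log\deg_{\mathcal L}A\},
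\]
where $c$ is an effective absolute constant and the norm comes from the Riemann form of $\mathcal L$.
\end{thm}

The use of surfaces isogenous to $E\times E$ goes back to \cite{MW}. Le Fourn \cite{LF} and Furio \cite{Fur} applied Theorem~\ref{T:GR} to such surfaces in the Borel and Cartan cases; see also \cite{GR2} for related bounds. We take the order itself as the period lattice, which treats all cases at once.

\begin{proof}[Proof of Proposition~\ref{P:period}]
In this proof the implied constants are absolute. Embed $k$ in $\CC$ and write $E(\CC)=\CC/(\ZZ+\ZZ\tau)$, with $\tau$ in the standard fundamental domain. Put $y=\operatorname{Im}\tau$. The basis $(1,\tau)$ identifies $H_1(E^2,\ZZ)$ with $M_2(\ZZ)$, viewed as pairs of columns. The Galois group acts on $T_\ell(E^2)=M_2(\ZZ_\ell)$ by left multiplication.

Let $R\subseteq M_2(\ZZ)$ be the lattice whose completions are the given $R_\ell$, and $M_2(\ZZ_\ell)$ at the other primes. Let $D$ be its index. The completions are Galois stable, so there is an isogeny $A\to E^2$ over $k$, of degree $D$, with $H_1(A,\ZZ)=R$.

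The identity matrix lies in $R$ and corresponds to the period $\xi=(1,\tau)$. Since $E$ is non-CM, the tangent line of an elliptic curve in $A$ is spanned by a vector of $\QQ^2$. So $\xi$ satisfies the hypothesis of Theorem~\ref{T:GR}.

Put $n=\lceil|\tau|^2\rceil\ll y^2$. Polarize $E^2$ by $n$ times the principal polarization on the first factor and the principal polarization on the second. Let $\mathcal L$ be the pullback to $A$. Then
\[
\deg_{\mathcal L}A=2nD\qquad\text{and}\qquad\|\xi\|^2_{\mathcal L}=\frac{n+|\tau|^2}{y}\ll n^{1/2}.
\]
We also have $y\ll[k:\QQ]h$ and $h_F(A)\leq2h_F(E)+\frac12\log D\ll h+\log D$. Theorem~\ref{T:GR} gives
\[
D^{1/2}\ll[k:\QQ]\big(h+\log[k:\QQ]+\log D\big).
\]
This implies $\log D\ll\log([k:\QQ]h)$. Substituting back proves the proposition.
\end{proof}

\section{Proof of Proposition~\ref{P:compare} and Theorem~\ref{T:main}}

\begin{proof}[Proof of Proposition~\ref{P:compare}]
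Take $\Sigma=\calQ\cup\calP$, with $R_\ell$ and $G^0_\ell$ given by Propositions~\ref{P:large} and~\ref{P:small}. Let $H$ be the projection of $\rho_E(\Gal_K)$ to $\prod_{\ell\in\calP\cup\calS}\GL_2(\ZZ_\ell)$. Since $\rho_E(\Gal_K)$ contains $\prod_{\ell\in\calQ}N_\ell$, we have
\[
\big[\GL_2(\Zhat):\rho_E(\Gal_K)\big]\ll\prod_{\ell\in\calQ}[M_2(\ZZ_\ell):R_\ell]\cdot\Big[\prod_{\ell\in\calP\cup\calS}\GL_2(\ZZ_\ell):H\Big].
\]

The projection of $H$ to the primes of $\calS$ contains $S=\prod_{\ell\in\calS}\SL_2(\ZZ_\ell)$ \cite[IV, \S3.4]{Ser68}. The group $S$ has no non-trivial solvable quotient, whereas the projection of $H$ to the primes of $\calP$ is prosolvable. By Goursat's lemma, $H$ contains $\{1\}\times S$.

The determinant maps $H$ onto $\prod_{\ell\in\calS}\ZZ_\ell^\times$, because these primes are unramified in $K$. The kernel of this map is the image of $\Gal_{K_0}$. So the index of $H$ equals the index of the image $H_0$ of $\Gal_{K_0}$ in $\prod_{\ell\in\calP}\GL_2(\ZZ_\ell)$.

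The image of $\Gal_L$ in $H_0$ is a closed subgroup of $\prod_{\ell\in\calP}P_\ell$. The factors are pro-$\ell$ groups for distinct primes, so this image is $\prod_{\ell\in\calP}P'_\ell$. By \eqref{E:tame}, its index in $H_0$ is at least $\prod_{\ell\in\calP}|A_\ell|$. Proposition~\ref{P:large} now bounds the index of $H_0$ by
\[
\prod_{\ell\in\calP}\frac{[\GL_2(\ZZ_\ell):P'_\ell]}{|A_\ell|}\leq C^{|\calP|}\prod_{\ell\in\calP}[M_2(\ZZ_\ell):R_\ell].\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
Apply Proposition~\ref{P:compare}, and put $D=\prod_{\ell\in\Sigma}[M_2(\ZZ_\ell):R_\ell]$. Let $k/K$ be the extension fixed by the elements that map into $G^0_\ell$ for all $\ell\in\Sigma$. After enlarging $C$, we have $[k:\QQ]\leq C^{r+1}$. Proposition~\ref{P:period}, applied to $E/k$, gives $D\leq C^{r+1}h^2$ for a larger $C$. This proves the first inequality of the theorem.

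All but a bounded number of the non-surjective primes divide $D$. So $r\log(r+1)\ll\log D+1\ll r+\log h$, and hence $r\ll\log h/\log\log h$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BFL} M.~Bisatt, L.~Furio and D.~Lombardo, \emph{Explicit $p$-adic Hodge theory for elliptic curves and non-split Cartan images}, arXiv:2603.04021.

\bibitem{DDMS} J.~Dixon, M.~du Sautoy, A.~Mann and D.~Segal, \emph{Analytic pro-$p$ groups}, 2nd ed., Cambridge Univ. Press, 1999.

\bibitem{GL2} \emph{Explicit adelic index and local congruence bounds for abelian varieties of $\GL_2$-type}, arXiv:2612.49784.

\bibitem{Fon} J.-M.~Fontaine, \emph{Il n'y a pas de vari\'et\'e ab\'elienne sur $\ZZ$}, Invent. Math. \textbf{81} (1985), 515--538.

\bibitem{Fur} L.~Furio, \emph{Effective bounds for adelic Galois representations attached to elliptic curves over the rationals}, arXiv:2412.10340.

\bibitem{GR} \'E.~Gaudron and G.~R\'emond, \emph{Th\'eor\`eme des p\'eriodes et degr\'es minimaux d'isog\'enies}, Comment. Math. Helv. \textbf{89} (2014), 343--403.

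\bibitem{GR2} \'E.~Gaudron and G.~R\'emond, \emph{Nouveaux th\'eor\`emes d'isog\'enies}, M\'em. Soc. Math. Fr. \textbf{176} (2023).

\bibitem{GSK} J.~Gonz\'alez-S\'anchez and B.~Klopsch, \emph{Analytic pro-$p$ groups of small dimensions}, J. Group Theory \textbf{12} (2009), 711--734.

\bibitem{LF} S.~Le Fourn, \emph{Surjectivity of Galois representations associated with quadratic $\QQ$-curves}, Math. Ann. \textbf{365} (2016), 173--214.

\bibitem{Lom} D.~Lombardo, \emph{Bounds for Serre's open image theorem for elliptic curves over number fields}, Algebra Number Theory \textbf{9} (2015), 2347--2395.

\bibitem{MW} D.~Masser and G.~W\"ustholz, \emph{Galois properties of division fields of elliptic curves}, Bull. London Math. Soc. \textbf{25} (1993), 247--254.

\bibitem{Mer} L.~Merel, \emph{Bornes pour la torsion des courbes elliptiques sur les corps de nombres}, Invent. Math. \textbf{124} (1996), 437--449.

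\bibitem{Mom84} F.~Momose, \emph{Rational points on the modular curves $X_{\mathrm{split}}(p)$}, Compositio Math. \textbf{52} (1984), 115--137.

\bibitem{Mom95} F.~Momose, \emph{Isogenies of prime degree over number fields}, Compositio Math. \textbf{97} (1995), 329--348.

\bibitem{Par} P.~Parent, \emph{Bornes effectives pour la torsion des courbes elliptiques sur les corps de nombres}, J. Reine Angew. Math. \textbf{506} (1999), 85--116.

\bibitem{Ser68} J.-P.~Serre, \emph{Abelian $\ell$-adic representations and elliptic curves}, Benjamin, 1968.

\bibitem{Ser72} J.-P.~Serre, \emph{Propri\'et\'es galoisiennes des points d'ordre fini des courbes elliptiques}, Invent. Math. \textbf{15} (1972), 259--331.

\bibitem{SerLF} J.-P.~Serre, \emph{Local fields}, Graduate Texts in Math. 67, Springer, 1979.

\bibitem{ST} J.-P.~Serre and J.~Tate, \emph{Good reduction of abelian varieties}, Ann. of Math. \textbf{88} (1968), 492--517.

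\bibitem{Tur} G.~C.~Turcas, \emph{On Serre's uniformity question and the Bombieri--Lang conjecture}, arXiv:2612.13015.

\bibitem{Win} J.-P.~Wintenberger, \emph{D\'emonstration d'une conjecture de Lang dans des cas particuliers}, J. Reine Angew. Math. \textbf{553} (2002), 1--16.

\bibitem{Zyw} D.~Zywina, \emph{Bounds for Serre's open image theorem}, arXiv:1102.4656.

\end{thebibliography}
\end{document}
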